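\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Iso}{\mathsf{Iso}}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
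\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title[Hopf differentials with simple zeros]{Surface group representations to $\SL(n,\C)$ and Hopf differentials with simple zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a semisimple representation of a surface group of genus at least three into $\SL(n,\C)$ either has a Hopf differential with simple zeros for the generic Riemann surface structure, or has the same Hopf differentials as an isometric action on the real line. In every genus the second case includes Zariski dense representations, which lie over the discriminant locus of the Hitchin fibration for all Riemann surface structures.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, oriented surface $\Sigma$ of genus $g\geq 2$. A semisimple representation $\rho:\pi_1(\Sigma)\to\SL(n,\C)$ determines a Higgs bundle on each Riemann surface structure $X$ on $\Sigma$, and Hitchin asked when $X$ can be chosen so that this Higgs bundle avoids the discriminant locus. For $n=2$ this means that the Hopf differential $\Phi_\rho(X)$ of the equivariant harmonic map has only simple zeros, and Wentworth and Wolf \cite{WW} proved that such an $X$ exists exactly when $\rho$ is nonelementary. Their proof rests on the theorem of Gallo-Kapovich-Marden \cite{GKM} on complex projective structures, and they pose the problem of replacing it in higher rank.

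The purpose of this paper is to extend their theorem on Hopf differentials to every rank, with no relation assumed between $n$ and $g$. To state the result, note that an action $\chi:\pi_1(\Sigma)\to\Iso(\R)$ on the line also has an equivariant harmonic map. Its Hopf differential $\Phi_\chi(X)$ is locally the square of a holomorphic $1$-form, so it either vanishes or has only zeros of even order.

\begin{theorem}\label{thm:main}
Let $g\geq 3$, and let $\rho:\pi_1(\Sigma)\to\SL(n,\C)$ be semisimple. Then exactly one of the following holds.
\begin{enumerate}[(a)]
\item $\Phi_\rho(X)$ has only simple zeros for all $X$ outside a proper real analytic subset of Teichm\"uller space $\Teich(\Sigma)$.
\item There is $\chi:\pi_1(\Sigma)\to\Iso(\R)$ such that $\Phi_\rho(X)=\Phi_\chi(X)$ for all $X$.
\end{enumerate}
For $g=2$ there is just one further possibility, namely that $\Phi_\rho(X)$ vanishes, for all $X$, at the same one of the six Weierstrass points.
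\end{theorem}

Let us recall the objects involved. By the theorem of Corlette and Donaldson \cite{Cor,Don}, there is an energy minimizing $\rho$-equivariant map $u$ from the universal cover of $X$ to $N=\SL(n,\C)/\SU(n)$. Its energy $E_\rho(X)=\frac12\int_X|du|^2$ and its \emph{Hopf differential} $\Phi_\rho(X)=4(u^*g_N)^{2,0}$ depend only on $\rho$ and $X$. The latter is a holomorphic quadratic differential, equal to a positive multiple of $\tr\phi^2$, where $\phi$ is the Higgs field. The characteristic polynomial of $\phi$ cuts out the \emph{spectral curve}, and the \emph{discriminant locus} is the set of polynomials for which this curve is singular \cite{Hit87}.

The function $E_\rho$ is real analytic on $\Teich(\Sigma)$. Indeed, the energy is additive over irreducible summands, and after splitting off a character each summand has an invertible Jacobi operator (see \cite{Sle,CTW}). Moreover, $\Phi_\rho$ is a nonzero real constant multiple of $\partial E_\rho$ (see \cite{Wen}). Case (b) therefore says that $E_\rho-E_\chi$ is constant.

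One half of Theorem \ref{thm:main} turns out to use nothing about $\Phi_\rho$ except that it is a gradient.

\begin{theorem}\label{thm:gradient}
Let $g\geq3$, and let $f:\Teich(\Sigma)\to\R$ be any $C^2$ function. If the quadratic differential $\partial f(X)$ has a zero of odd order for one $X$, then $\partial f$ has only simple zeros on a nonempty open subset of $\Teich(\Sigma)$.
\end{theorem}

For $n=2$, case (b) occurs only for elementary representations. In higher rank it cannot be recognized from the Zariski closure of the image, and neither can the answer to Hitchin's question.

\begin{theorem}\label{thm:dense}
Let $g\geq2$, $k=(g+1)^g$ and $n=(2g-1)k$. There is a representation $\rho:\pi_1(\Sigma)\to\SL(n,\C)$, with image Zariski dense in $\SL(n,\C)$ regarded as a real algebraic group, whose Higgs field on every $X$ has characteristic polynomial
$$
\bigl(\lambda-(2g-2)\eta\bigr)^{k}\,(\lambda+\eta)^{n-k}\ .
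$$
Here $\eta$ is the holomorphic $1$-form on $X$ whose real part represents a fixed nonzero cohomology class. In particular, $\rho$ satisfies \textup{(b)} and lies over the discriminant locus for every $X$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item If a flat cylinder of modulus $M$ is inserted along a simple closed curve $\gamma$, then $2E_\rho/M$ tends to the square of the translation length of $\rho(\gamma)$ as $M\to\infty$. In case (b), therefore, $\rho$ and $\chi$ have the same translation lengths on simple closed curves. Every $\chi$ kills the boundary of some one-holed torus. So for $g\geq3$, case (a) holds whenever all separating simple closed curves have positive translation length.
\item Theorem \ref{thm:main} gives a new proof of the theorem of \cite{WW} for $g\geq3$, without projective structures; see Remark \ref{rem:ranktwo}.
\item The extra case in genus two does occur. Map $\pi_1(\Sigma)$ to the orbifold group of its hyperelliptic quotient, kill one of the six involutions, and apply a Fuchsian representation of the resulting group into $\mathsf{SO}(2,1)\subset\SL(3,\C)$.
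\item For $n\geq3$, Theorem \ref{thm:main} concerns the quadratic coefficient of the characteristic polynomial. We do not classify the representations whose whole spectral curve can be made smooth. Obstructions to this coming from real forms are noted in \cite{WW}; Theorem \ref{thm:dense} gives one that comes from no algebraic subgroup.
\end{enumerate}
\end{remark}

Here is an outline of the proofs. The graph of $\partial f$ is a real Lagrangian submanifold of the bundle of quadratic differentials. If it lies in the locus of differentials with a multiple zero, then that zero is generically double, and the graph contains the leaves along which the double zero moves with fixed absolute periods. The classification of $\GL^+(2,\R)$-orbit closures shows that on one of these leaves the double zero runs into a simple zero, provided there is one. At the collision the leaf has a cusp spanning a symplectic plane, and no $C^1$ Lagrangian can contain such a cusp. If instead all zeros are double, we follow leaves which pinch off a flat torus. The harmonic map on the torus then decouples from the rest of the surface. Doing this for many tori forces the Lagrangian to be linear in period coordinates, and this gives (b).

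Several ingredients come from earlier work. The expression of the symplectic form by periods goes back to Douady-Hubbard \cite{DH} and was developed for all strata by Dumas \cite{Dum}. The surgery at a triple zero is the ``breaking up of a zero'' of \cite{KZ}, and degenerations of isoperiodic leaves to nodal curves are central to \cite{CDF}. The representations of Theorem \ref{thm:dense} are direct images of rank one local systems, as in Simpson \cite{Sim} and in Katz's middle convolution \cite{Katz}. They are taken along a Kodaira-Parshin family of the Heisenberg type studied in \cite{CP}. With constant coefficients, such families are a known source of representations with constant energy (see \cite{LL,CTW}).

\section{Lagrangian graphs and strata of quadratic differentials}\label{sec:strata}

In this section we prove Theorem \ref{thm:gradient}. Let $\Qcal\to\Teich(\Sigma)$ be the bundle of holomorphic quadratic differentials. It is the holomorphic cotangent bundle, by the pairing $\int_Xq\mu\,dx\,dy$ with Beltrami differentials. Let $\theta$ be its tautological $1$-form, and set $\Omega=d\theta$. For a real $C^2$ function $f$, the graph $\Gamma_f$ of $\partial f$ is a closed $C^1$ submanifold of $\Qcal$, of real dimension $6g-6$, on which $\re\Omega$ vanishes.

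Consider the nonzero differentials in $\Qcal/\Mod(\Sigma)$ with prescribed orders of zeros. By a \emph{stratum} we mean the preimage $\Scal\subset\Qcal$ of a connected component of such a locus. For $q\in\Scal$, let $\widehat X$ be the double cover on which $q=\omega^2$; it is disconnected if $q$ is a square. Let $H$ and $H_{\rm rel}$ be the anti-invariant parts of the real first cohomology of $\widehat X$, absolute and relative to the preimages of the zeros, respectively. Write $p:H_{\rm rel}\to H$ for the natural surjection and for its complexification, and $\langle\ ,\ \rangle$ for the intersection form on $H$, extended complex bilinearly.

Strata are complex submanifolds of $\Qcal$, with holomorphic charts $q\mapsto[\omega]\in H_{\rm rel}\otimes\C$ (see \cite{Veech,Dum}). Suppose $q$ has $n_o$ zeros of odd order and $n_e$ of even order. Then $H$ and $\ker p\subset H_{\rm rel}$ have dimensions $2g-2+n_o$ and $n_e$, except that for squares the dimensions are $2g$ and $n_e-1$. In both cases
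\begin{equation}\label{eqn:dim}
\dim H+2\dim\ker p=2g-2+n_o+2n_e\ .
\end{equation}
The local level sets of $p[\omega]$ define the \emph{isoperiodic foliation} of $\Scal$, and \emph{leaf} will always refer to this foliation.

For tangent vectors $\alpha,\beta\in H_{\rm rel}\otimes\C$ to $\Scal$ we have
\begin{equation}\label{eqn:symplectic}
\theta(\alpha)=\tfrac i4\langle p[\omega],p\alpha\rangle\ ,\qquad
\Omega(\alpha,\beta)=\tfrac i2\langle p\alpha,p\beta\rangle\ .
\end{equation}
To see this, triangulate $X$ by saddle connections, and represent $\alpha$ by a closed form which is a constant combination $\nu\omega+\mu\bar\omega$ on each triangle. The corresponding piecewise affine deformation has Beltrami coefficient $\mu$ in flat coordinates, and $\int_{\widehat X}\omega\wedge\alpha=-4i\int_X\mu\,dx\,dy$. This gives the first formula, and the second is its derivative.

The group $\Gcal=\GL^+(2,\R)\times\Mod(\Sigma)$ acts continuously on the nonzero differentials, preserving the strata and their foliations. We shall use two facts.
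\begin{itemize}
\item There are only countably many $\Gcal$-orbit closures in a stratum, and in a period chart each is a countable union of complex linear subspaces $T$ \cite{EMM}. The intersection form is nondegenerate on $p(T)$ \cite{AEM}. (These theorems are applied to the abelian differentials $(\widehat X,\omega)$.)
\item For $g\geq3$, any list of positive integers with sum $4g-4$ is the list of orders of zeros of a differential that is not a square. For $g=2$ this is true of the list $(2,2)$ \cite{MS}. If $g\geq3$ and the list has at least five entries, these differentials form a single stratum \cite{Lan,CM}.
\end{itemize}

Call a stratum $\Scal$ \emph{generic for $f$} if $\Gamma_f\cap\Scal$ is nonempty and open in $\Gamma_f$. Differentials near $q\neq0$ have at least as many distinct zeros as $q$, and those with the same number lie in the stratum of $q$. So if an open union of strata meets $\Gamma_f$, it contains a stratum generic for $f$: among its strata that meet $\Gamma_f$, take one with the most zeros.

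\begin{lemma}\label{lem:lagrangian}
Let $\Scal$ be generic for $f$, and set $L=\Gamma_f\cap\Scal$. Then:
\begin{enumerate}[(i)]
\item the differentials in $\Scal$ have only simple and double zeros;
\item $L$ is a union of leaves, $f$ is constant along each of them, and for $q\in L$ the space $p(T_qL)\subset H\otimes\C$ is Lagrangian for $\im\langle\ ,\ \rangle$;
\item $L$ meets every nonempty open $\Gcal$-invariant subset of $\Scal$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn:symplectic}, $p(T_qL)$ is isotropic for $\im\langle\ ,\ \rangle$, so its real dimension is at most $\dim H$. By \eqref{eqn:dim},
$$
6g-6=\dim_\R T_qL\leq 2g-2+n_o+2n_e\leq 2g-2+(4g-4)\ .
$$
Equality in the second inequality is (i). Equality in the first says that $p(T_qL)$ is Lagrangian and that $T_qL$ contains the tangent space to the leaf. Since $L$ is closed in $\Scal$, it is a union of leaves. Also $df=2\re\theta$ on $L$, and $\theta$ vanishes along leaves. This proves (ii).

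For (iii) it suffices to find a point of $L$ with dense $\Gcal$-orbit. If there were none, then by Baire's theorem an open subset of $L$ would lie in one of the linear subspaces $T$ belonging to a proper orbit closure. Then $T$ contains $\ker p\otimes\C$, and $p(T)$ contains the Lagrangian $p(T_qL)$. The latter implies $p(T)^\perp\subset p(T)$, and so $p(T)^\perp=0$ by nondegeneracy. Hence $T=H_{\rm rel}\otimes\C$, a contradiction.
\end{proof}

Now let $g\geq3$, and let $\Scal$ be the set of differentials with $d\geq1$ double zeros, at least one simple zero, and no other zeros. They have at least five zeros, so $\Scal$ is a single stratum. Let $\Scal'$ be the set of differentials with one triple zero, $d-1$ double zeros, and otherwise simple zeros. It is nonempty.

\begin{lemma}\label{lem:cusp}
The union of the leaves of $\Scal$ whose closure meets $\Scal'$ has nonempty interior in $\Scal$. None of these leaves is contained in $\Gamma_f$.
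\end{lemma}

\begin{proof}
Let $q'\in\Scal'$. By the normal form for deformations of a zero \cite[Section 3]{HM}, there is a neighborhood $W$ of $q'$ in $\Qcal$ such that each $q\in W$ has the form $(z^3+a(q)z+b(q))\,dz^2$ on a coordinate disk of fixed radius. The functions $a$ and $b$ are continuous and vanish at $q'$.

For small $(a,b)$, termwise integration of $\sqrt{z^3+az+b}$ on an annulus near the boundary of the disk gives
$$
\zeta=\tfrac25z^{5/2}+az^{1/2}-bz^{-1/2}+\tfrac1{12}a^2z^{-3/2}+\tfrac1{10}ab\,z^{-5/2}+\cdots\ .
$$
The function $w=(\frac52\zeta)^{2/5}$ is a single valued coordinate on the annulus, close to $z$, in which $(z^3+az+b)\,dz^2=w^3dw^2$. By matching the coordinates $w$, we may therefore replace the disk in $q$ by the disk with any other small parameters $(a,b)$. This defines a holomorphic map $F_q$ from a fixed neighborhood of $0\in\C^2$ to $\Qcal$. After shrinking $W$, we have $F_q(a(q),b(q))=q$.

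Let $q\in W\cap\Scal$. At most $d-1$ of its double zeros lie outside the disk, so its cubic has a double root. Thus $q$ lies on the curve
$$
\gamma(t)=F_q(-3t^2,2t^3)\ ,
$$
whose cubic is $(z-t)^2(z+2t)$. We have $\gamma(0)\in\Scal'$, and $\gamma(t)\in\Scal$ for $t\neq0$. For $t\neq0$ the double cover of the disk has a single branch point, so it is a disk, and all absolute periods can be computed outside it. Hence the punctured curve lies in the leaf of $q$. The same construction at $q'$ shows that $W\cap\Scal\neq\emptyset$. This proves the first assertion.

Suppose now that a leaf with $q'$ in its closure lies in $\Gamma_f$, and choose $q\in W$ on this leaf. Then $\Gamma_f$ contains the whole curve $\gamma$. As $s\to0^+$, in a chart around $\gamma(0)$,
$$
\frac{\gamma(st)-\gamma(0)}{s^2}\longrightarrow-3t^2\,\partial_aF_q(0)\ ,\qquad
\frac{\gamma(st)-\gamma(-st)}{s^3}\longrightarrow4t^3\,\partial_bF_q(0)\ .
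$$
Limits of rescaled secants of a $C^1$ submanifold are tangent to it. Hence $\re\Omega$ vanishes on the complex subspace $dF_q(T_0\C^2)$, and therefore so does $\Omega$.

On the other hand, we can compute $F_q^*\theta$. The Kodaira-Spencer class of $\partial_a$ is represented, up to sign, by the vector field $(\partial_a\zeta)\,\partial/\partial\zeta$ on the annulus. Its pairing with the differential $d\zeta^2$ is a nonzero constant times $\oint\partial_a\zeta\,\partial_z\zeta\,dz$, and likewise for $\partial_b$. The coefficients of $z^{-1}$ in $\partial_a\zeta\,\partial_z\zeta$ and $\partial_b\zeta\,\partial_z\zeta$ are $3b/5$ and $-2a/5$. So for some constant $C\neq0$,
$$
F_q^*\theta=C\,(3b\,da-2a\,db)\ ,\qquad F_q^*\Omega=-5C\,da\wedge db\ .
$$
This does not vanish at $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
The differentials with a zero of odd order form an open union of strata, so one of these strata, $\Scal$, is generic for $f$. By Lemma \ref{lem:lagrangian}(i), its zeros are simple or double. Suppose there is a double zero. By Lemma \ref{lem:cusp}, the interior of the union of the leaves accumulating on $\Scal'$ is nonempty, and it is clearly $\Gcal$-invariant. By Lemma \ref{lem:lagrangian}(ii) and (iii), one of these leaves lies in $\Gamma_f$. This contradicts Lemma \ref{lem:cusp}.
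\end{proof}

\section{Slit tori and harmonic maps}\label{sec:tori}

We now turn to differentials all of whose zeros are double. Such a differential is $\omega^2$, where $\omega$ is a holomorphic $1$-form with simple zeros, twisted by a character $\epsilon:\pi_1(\Sigma)\to\{\pm1\}$. Let $\Scal_\epsilon\subset\Qcal$ be the set of those with a given $\epsilon$. It is connected, since the forms $\omega$ fill the complement of a proper analytic subset of a vector bundle over $\Teich(\Sigma)$. Along $\Scal_\epsilon$ we identify $H$ with the fixed space $H^1(\Sigma;\R_\epsilon)$. In this section we assume that $g\geq3$ or that $\epsilon$ is trivial, so that $\dim H\geq4$.

Let $c$ be a simple closed curve bounding a one-holed torus on which $\epsilon$ is trivial. Cutting along $c$ splits $H$ orthogonally, and we write $\pi_c$ for the projection onto the plane corresponding to the torus. We say that $q\in\Scal_\epsilon$ \emph{splits along $c$} if $c$ is represented by two saddle connections joining two distinct zeros, with all four angles equal to $2\pi$ and with no zeros inside the torus.

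The two saddle connections are homologous, hence parallel and of equal length. So $q$ is obtained from a flat torus $(Y_1,q_1)$ and a flat surface $(Y_2,q_2)$ of genus $g-1$ by slitting each along a segment and gluing crosswise. Splitting along $c$ is an open and $\GL^+(2,\R)$-invariant condition. Shrinking both slits about their midpoints $x_j\in Y_j$ by a factor $\delta\in(0,1]$ gives a path $(X_\delta,q^\delta)$ in the leaf of $q$.

\begin{lemma}\label{lem:algebra}
The set $\Ucal$ of $q\in\Scal_\epsilon$ such that the projections $\pi_c$, for the curves $c$ along which $q$ splits, generate the algebra $\End(H)$ is nonempty and open. It is invariant under the stabilizer of $\epsilon$ in $\Gcal$.
\end{lemma}

\begin{proof}
Let $\Acal(q)$ be the unital algebra generated by these projections. Then $\Acal(q')\supset\Acal(q)$ for $q'$ near $q$. So the set $\Ucal_0$ where $\dim\Acal$ is maximal is open and invariant, and $\Acal$ is locally constant on it. Its complement is closed and is a countable union of proper orbit closures, each of real codimension at least two. Hence $\Ucal_0$ is connected, and $\Acal$ takes a single value $\Acal_0$ there. We must show that $\Acal_0=\End(H)$.

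Some $q\in\Scal_\epsilon$ splits, because we can glue a torus to a surface of genus $g-1$ with only double zeros, twisted or not as required. So $\Acal_0$ contains the orthogonal projection onto a symplectic plane. The stabilizer of $\epsilon$ in $\Mod(\Sigma)$ acts on $H$, up to sign, with Zariski dense image in $\Sp(H)$. For nontrivial $\epsilon$, this is seen by using a subsurface of genus $g-1$ on which $\epsilon$ is trivial. Therefore $\Acal_0$ is normalized by $\Sp(H)$, and it contains the projection $\pi_P$ onto every symplectic plane $P$.

Let $v,v'\in H$ be independent with $\langle v,v'\rangle=0$. Choose $w$ with $\langle v,w\rangle=1$ and $\langle v',w\rangle=0$. Let $P$ be the span of $v,w$, and $P'$ the span of $v,w+v'$. Then $\pi_P(\pi_{P'}-\pi_P)$ is the map $x\mapsto\langle x,v'\rangle v$. Since $\dim H\geq4$, every endomorphism of rank one is a product of two maps of this form.
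\end{proof}

The next lemma is the one place where we use the geometry of the target $N$.

\begin{lemma}\label{lem:locality}
Suppose that $q,q'\in\Scal_\epsilon$ split along the same curve $c$, and that their leaves consist of Hopf differentials $\Phi_\rho(X)$ of a single representation $\rho$. If the tori $Y_1$ and $Y_1'$ are isomorphic as marked Riemann surfaces, then $q_1=q_1'$.
\end{lemma}

\begin{proof}
Since $\theta$ vanishes along leaves, $E=E_\rho(X_\delta)$ is independent of $\delta$. Let $Y_j(r)$ be the complement in $Y_j$ of the disk of radius $r$ about $x_j$. It is a subsurface of $X_\delta$ for small $\delta$. Let $I_j(r)$ be the infimum of the energies of $\rho$-equivariant maps defined over $Y_j(r)$. As $r$ decreases to $0$, $I_j(r)$ increases to a limit $I_j$, and $I_1+I_2\leq E$. We first show that
\begin{equation}\label{eqn:additive}
E=I_1+I_2\ .
\end{equation}

Put $h=\rho(c)$ and $D(y)=d_N(y,hy)$. The surfaces $X_\delta$ contain annuli around $c$ of arbitrarily large modulus, and the energy is bounded. Hence $\inf D=0$, and all eigenvalues of $h$ have modulus one. Suppose $D(y)\leq1$. In a suitable orthonormal basis for the Hermitian metric $y$, the matrix of $h$ is upper triangular, and its off-diagonal part has norm $O(D(y))$. Rescaling the basis vectors gives a geodesic ray $\ell_y(\tau)$ from $y$, of speed depending only on $n$, along which
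$$
D(\ell_y(\tau))\leq CD(y)e^{-\tau}\ .
$$
Let $\sigma_y$ be the $h$-equivariant path which runs along the geodesic from $y$ to $hy$ in time $2\pi$. By convexity of the distance in $N$, a path $y(t)$ defines an equivariant map $(t,\vartheta)\mapsto\sigma_{y(t)}(\vartheta)$ over a cylinder, with energy at most
\begin{equation}\label{eqn:cylinder}
C\int\bigl(|y'(t)|^2+D(y(t))^2\bigr)\,dt\ .
\end{equation}

Given a small $s>0$, choose $r$ with $I_j(r)>I_j-s^2$, and smooth equivariant maps $w_j$ over $Y_j(r/2)$ with energy less than $I_j+s^2$. The energy of $w_j$ between the radii $r/2$ and $r$ is less than $2s^2$. So on one of the intermediate circles, $\int|\partial_\vartheta w_j|^2\,d\vartheta=O(s^2)$. Lift the two circles to lines invariant under $c$, and let $y_j$ be a value of $w_j$ on its line. Then $D(y_j)=O(s)$, and the geodesic homotopy from $w_j$ on this line to $\sigma_{y_j}$ has energy $O(s^2)$ on a cylinder of unit length.

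Next follow the paths $\ell_{y_j}(\log(1+st))$ for $0\leq t\leq T$. By \eqref{eqn:cylinder} this costs energy $O(s)$, uniformly in $T$. The two endpoints are at distance $O(\log T)$, and $D=O(1/T)$ on the geodesic between them, since $D$ is convex. Traversing this geodesic in time $T$ costs energy $O(T^{-1}\log^2T)$. Thus on every sufficiently long cylinder, the two boundary values can be joined with energy $O(s)$.

The part of $X_\delta$ between the two circles consists of two round annuli whose moduli tend to infinity, joined by an annulus whose shape does not depend on $\delta$. It is therefore quasiconformal to a long cylinder, with dilatation independent of $\delta$ and $s$, by a map that is conformal on the round annuli. So for small $\delta$ we obtain an equivariant map over $X_\delta$ with energy at most $I_1+I_2+O(s)$. This proves \eqref{eqn:additive}.

Now identify $(Y_1,x_1)$ with $(Y_1',x_1')$. This identifies the restrictions of $\rho$, since a mapping class of the once-punctured torus is determined by its action on homology. Fix $r$, take $\delta$ small, and let $u,u'$ be the restrictions to $Y_1(r)$ of the harmonic maps on $X_\delta$ and $X_\delta'$. Their Hopf differentials are $q_1$ and $q_1'$. By \eqref{eqn:additive}, the energy of $u$ is at most $E-I_2(r)=I_1(r)+o(1)$ as $r\to0$, and the same bound holds for $u'$.

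Let $m$ be the pointwise midpoint of $u$ and $u'$; its energy is at least $I_1(r)$. We use the usual convexity argument (cf.\ \cite{KS}). For a unit tangent vector $\xi$ we have $2|dm(\xi)|\leq|du(\xi)|+|du'(\xi)|$, and so
$$
\bigl(|du(\xi)|-|du'(\xi)|\bigr)^2\leq2|du(\xi)|^2+2|du'(\xi)|^2-4|dm(\xi)|^2\ .
$$
The integral of the right hand side over the unit tangent bundle of $Y_1(r)$ is $o(1)$. By Cauchy-Schwarz, the pullback metrics of $u$ and $u'$ then differ by $o(1)$ in $L^1$. Hence $\int_{Y_1(r)}|q_1-q_1'|\to0$ as $r\to0$, and $q_1=q_1'$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cases (a) and (b) clearly exclude each other. If $\Phi_\rho$ vanishes identically, then (b) holds with $\chi$ trivial. Otherwise, let $f$ be the multiple of $E_\rho$ with $\partial f=\Phi_\rho$, and let $\Scal$ be a stratum generic for $f$. If some $\Phi_\rho(X)$ has only simple zeros, then (a) holds by real analyticity. We therefore assume that this never happens.

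\step{1} If $g\geq3$, then by Theorem \ref{thm:gradient} and Lemma \ref{lem:lagrangian}(i) all zeros of the differentials in $\Scal$ are double.

If $g=2$, every quadratic differential is $P(x)\,dx^2/y^2$ in a hyperelliptic model, with $P$ a binary quadratic form. If it has a multiple zero, then either it is a square or it vanishes at a Weierstrass point. If $\Scal$ does not consist of squares, then by analyticity $\Phi_\rho$ vanishes identically along one of the six Weierstrass sections. This is the extra case of the theorem.

We may thus assume that, for some $\epsilon$ as in Section \ref{sec:tori}, the set $L=\Gamma_f\cap\Scal_\epsilon$ is nonempty and open in $\Gamma_f$. Lemma \ref{lem:lagrangian} and its proof apply to $L$. In particular, $L$ is a union of leaves, and it meets the set $\Ucal$ of Lemma \ref{lem:algebra}. Let $B\subset L\cap\Ucal$ be a small ball in $L$, on which we choose the sign of $\omega$ continuously. For $q\in B$, put $\Lambda_q=p(T_qL)\subset H\otimes\C$.

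\step{2} We claim that if $q\in B$ splits along $c$, then $\pi_c\Lambda_q\subset\Lambda_q$.

Let $A=\pi_c(H)\otimes\C\cong\C^2$, and define $\kappa=\pi_c\,p[\omega]$ on a small neighborhood of $q$ in $B$. This map records the periods of the flat torus $(Y_1,q_1)$. Its projectivization $[\kappa]\in\C P^1$ records the marked Riemann surface $Y_1$. By Lemma \ref{lem:locality}, $[\kappa]$ determines $\kappa$ up to sign, and hence exactly if the neighborhood is small. It follows that $d\kappa$ has real rank at most two, since otherwise a three dimensional manifold would inject continuously into $\C P^1$. That is, $\dim_\R\pi_c\Lambda_q\leq2$.

Since $\Lambda_q$ is Lagrangian, $\Lambda_q\cap A$ is the symplectic orthogonal of $\pi_c\Lambda_q$ in $A$, and so it has dimension at least two. But it is contained in $\pi_c\Lambda_q$. The two spaces are therefore equal, which proves the claim.

\step{3} By Step 2 and the definition of $\Ucal$, the real subspace $\Lambda_q$ of $H\otimes\C$ is invariant under $\End(H)$. Its dimension is $\dim H$, so $\Lambda_q=e^{i\vartheta}H$ for some real $\vartheta$. It is isotropic for $\im\langle\ ,\ \rangle$ only if $\sin2\vartheta=0$. Hence $\Lambda_q=iH$ throughout $B$, or $\Lambda_q=H$ throughout $B$. In other words, either the real part or the imaginary part of $p[\omega]$ is a constant class $v\in H$ on $B$. Note that $v\neq0$, because $\omega$ is holomorphic and nonzero.

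\step{4} Represent $v$ by a cocycle, and define $\chi(\gamma)x=\epsilon(\gamma)x+v(\gamma)$. On any $X$, the $\chi$-equivariant harmonic map is $\re\int\omega_v$, where $\omega_v$ is the twisted holomorphic form with $\re[\omega_v]=v$. Thus $\Phi_\chi=\omega_v^2$.

By Step 3, $\Phi_\rho=\pm\Phi_\chi$ on an open set, and hence everywhere by analyticity. So $E_\rho\mp E_\chi$ is constant. Now $E_\chi(X)$ is half the squared Hodge norm of $v$. This is unbounded on $\Teich(\Sigma)$, because $v$ has unbounded orbit under the stabilizer of $\epsilon$ in $\Mod(\Sigma)$. Since $E_\rho\geq0$, the sum $E_\rho+E_\chi$ cannot be constant. Therefore $\Phi_\rho=\Phi_\chi$.
\end{proof}

\begin{remark}\label{rem:ranktwo}
Let us check that for $n=2$, case (b) forces $\rho$ to be elementary. We may assume that $\rho$ is irreducible and not unitary. Take $X$ generic, with canonical bundle $K$, and let $Z$ be the divisor on which the Higgs field vanishes. The function $E_\rho$ is plurisubharmonic, and its Levi form has the same rank as the derivative of the Hitchin map \cite{Tos,CTW}. This rank is $h^0(K^2(-Z))$ \cite{Hit19}.

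If $\Phi_\rho$ vanished identically, the rank would be zero. This is impossible, since stability gives $\deg Z<2g-2$. So $\Phi_\rho(X)=\omega^2$, where $\omega$ has simple zeros, and $Z\leq(\omega)$. Since $E_\rho$ is constant along leaves, the rank is at most $\frac12\dim H=h^0(K^2(-(\omega)))$. By Riemann-Roch, either $Z=(\omega)$, or $\epsilon$ is trivial and $(\omega)-Z$ is a single point. In the latter case the degrees of the two eigenlines add up to $-1$, contrary to stability. In the former case the eigenlines split the Higgs bundle over $\widehat X$, and $\rho$ is elementary.
\end{remark}

\section{Zariski dense representations over the discriminant locus}

Put $m=g+1$. Choose a character $\psi:H_1(\Sigma;\Z)\to\C^*$ such that $|\psi(\gamma)|\neq1$ and $\arg\psi(\gamma)\notin\pi\mathbb Q$ for all $\gamma\neq0$.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
We construct a local system on $\Sigma$ as a direct image, compute its Higgs field, and then determine its monodromy.

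\step{1} Let $\xi=e^{2\pi i/m}$, and let $\Hcal$ be the finite Heisenberg group generated by the clock and shift matrices on the factors of $(\C^m)^{\otimes g}=\C^k$. It acts irreducibly. It is a central extension of $H_1(\Sigma;\Z/m)$ by the powers of $\xi$, with commutator form $\xi^{\alpha\cdot\beta}$.

Let $J=H_1(\Sigma;\R)/H_1(\Sigma;\Z)$, and let $\Theta\in H^2(J;\Z)$ be the intersection form. The pullback of the extension $\Hcal$ to $\pi_1(J)$ has class $\Theta$ modulo $m$. For the Abel sum map $\sigma:\Sigma\times\Sigma\to J$, the K\"unneth formula for the class of the diagonal $\Delta$ gives
$$
\sigma^*\Theta=(g+1)\bigl([\Sigma\times\mathrm{pt}]+[\mathrm{pt}\times\Sigma]\bigr)-[\Delta]\ .
$$
This vanishes modulo $m$ on $(\Sigma\times\Sigma)\setminus\Delta$. So on the fundamental group of this space $\sigma_*$ lifts to $\Hcal$, and defines a local system $\Kcal$ of rank $k$.

The restriction of $\Kcal$ to a fiber $\Sigma\setminus\{x\}$ of the first projection has monodromy group $\Hcal$, and so is irreducible. The boundary of a one-holed subsurface of genus $j$ in this fiber has monodromy $\xi^{\pm j}$. In particular, the monodromy around the puncture is a scalar of order $m$.

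Let $\Lcal=\Kcal\otimes\mathrm{pr}_2^*\psi$. The spaces $H^1(\Sigma\setminus\{x\},\Lcal)$ form a local system of rank $(2g-1)k=n$ on $\Sigma$. Call its monodromy $\rho_0$, and put $\rho=\rho_0\otimes(\det\rho_0)^{-1/n}$ for some choice of root.

\step{2} Fix $X$, and let $\omega$ be the Higgs field of $\psi$. The real part of $\omega$ represents a fixed nonzero multiple of $\log|\psi|$. We show that every eigenvalue of the Higgs field of $\rho_0$ is $0$ or $\omega$.

The cover which trivializes $\Kcal$ extends to a finite cover $(\pi_1,\pi_2):Y\to X\times X$, given over $\Delta$ by $(x,z)\mapsto(x,x+z^m)$. Thus $\pi_1:Y\to X$ is smooth and projective. Since $\Kcal$ has no invariants around $\Delta$, the local system $\rho_0$ is a direct summand of $R^1\pi_{1*}(\pi_2^*\psi)$.

The Higgs bundle of $\pi_2^*\psi$ is a line bundle $M$ with the form $\pi_2^*\omega$. By Simpson's theorem on direct images under smooth projective maps (\cite{Sim}; see also \cite{DPS}), the local system $R^1\pi_{1*}(\pi_2^*\psi)$ is semisimple, and its Higgs bundle is the first direct image of the complex
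$$
M\xrightarrow{\ \pi_2^*\omega\ }M\otimes\Omega^1_{Y/X}\ ,
$$
with the Higgs field given by the Kodaira-Spencer connecting homomorphism.

The only cohomology sheaf of this complex is a line bundle on the scheme $Z$ where $\pi_2^*\omega$ vanishes along the fibers, and $Z$ is finite over $X$. On $Z$, the form $\pi_2^*\omega$ is a section of $\pi_1^*\Omega^1_X$, and the connecting homomorphism is multiplication by this section. Its value is $0$ at points of $Z$ not lying over $\Delta$, and $\omega(x)$ at points over $(x,x)$. This proves the assertion.

\step{3} Represent $\Sigma$ as a $4g$-gon with opposite sides identified, and triangulate the polygon by the diagonals from one corner. This triangulation of $\Sigma$ has a single vertex $x$, and any two sides of a triangle are independent in homology. We identify $V=H^1(\Sigma\setminus\{x\},\Lcal)$ with locally finite homology. For an edge $e$, let $W_e\subset V$ consist of the classes $[e,w]$, where $w$ is a flat section of $\Lcal$ along $e\setminus\{x\}$. These subspaces span $V$.

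Let $R$ be a closed regular neighborhood of a union of edges, and suppose that no component of $\partial R$ has monodromy with eigenvalue $1$. Then Mayer-Vietoris gives
\begin{equation}\label{eqn:splitting}
V=H^1(R\setminus\{x\},\Lcal)\oplus H^1(\Sigma\setminus R,\Lcal)\ .
\end{equation}
The complement of the edges in $R$ is a union of half-open annuli, which have no locally finite homology. So the first summand is the direct sum of the corresponding spaces $W_e$, each of dimension $k$.

This applies to the annulus $R_e$ around a single edge, since $|\psi(e)|\neq1$. Let $\Pi_e:V\to W_e$ be the resulting projection. It also applies to $R_\alpha\cup R_\beta$, for two sides $\alpha,\beta$ of a triangle. Indeed, this surface is either a pair of pants whose boundary curves are homologically nontrivial, or a one-holed torus with boundary monodromy $\xi^{\pm(g-1)}\neq1$. In particular, $W_\alpha\cap W_\beta=0$.

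We may take the annuli $R_e$ to meet pairwise in one disk around $x$, and $\Lcal$ has no flat sections on the punctured disk. By Mayer-Vietoris again, the map $(\Pi_\alpha,\Pi_\beta)$ is injective on $W_\alpha\oplus W_\beta$. In the same way, $\bigcap_e\ker\Pi_e=0$.

\step{4} Moving $x$ around $e$ preserves the splitting \eqref{eqn:splitting} for $R_e$. On the second summand it acts with finite order, since $\Kcal$ has finite monodromy. On the first summand the motion is realized by a full rotation of the annulus, so it acts as $\psi(e)$ times a map of finite order. Hence for some $l\geq1$,
\begin{equation}\label{eqn:reflection}
\rho_0(e)^l=1+\bigl(\psi(e)^l-1\bigr)\Pi_e\ .
\end{equation}
It follows that $|\det\rho_0|=|\psi|^k$, so the Higgs field of $\rho_0$ has trace $k\omega$. By Step 2, its characteristic polynomial is $(\lambda-\omega)^k\lambda^{n-k}$. Passing to $\rho$ subtracts $\eta=\omega/(2g-1)$ from the Higgs field, which gives the polynomial in the theorem.

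\step{5} We claim that the projections $\Pi_e$ act irreducibly on $V$. Let $U$ be an invariant subspace, and set $U_e=\Pi_eU=U\cap W_e$. Consider a triangle with coherently oriented sides $\alpha,\beta,\gamma$. By Step 3, the space $U\cap(W_\alpha\oplus W_\beta)$ injects into $U_\alpha\oplus U_\beta$. It also contains $U_\alpha\oplus U_\beta$, so the two are equal.

For a flat section $w$ over the triangle we have $[\alpha,w]+[\beta,w]+[\gamma,w]=0$. Hence if one of these three classes lies in $U$, then all three do. The spaces $U_e$ therefore patch together to a local subsystem of $\Lcal$ over $\Sigma\setminus\{x\}$, which must be $0$ or $\Lcal$. In the first case $U\subset\bigcap_e\ker\Pi_e=0$, and in the second $U=V$.

\step{6} By the choice of $\psi$, each $\psi(e)^l$ generates a Zariski dense subgroup of the real algebraic group $\C^*$. In view of \eqref{eqn:reflection}, it remains to show that the $\Pi_e$ and the scalars generate the complex Lie algebra $\mathfrak{gl}(V)$.

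By Step 5 they generate $\C\oplus\mathfrak s$ with $\mathfrak s$ semisimple, and $V$ is a tensor product of representations of the simple factors of $\mathfrak s$. Since $\Pi_e$ has only two eigenvalues, it has a nonzero component in exactly one factor. For two sides of a triangle the factor is the same, since otherwise $W_\alpha\cap W_\beta\neq0$. So $\mathfrak s$ is simple.

The irreducible representations of simple Lie algebras in which a semisimple element has exactly two eigenvalues are listed in \cite{Ser}. When the two multiplicities are unequal, as they are here, there are two possibilities. Either $\mathfrak s=\mathfrak{sl}(V)$; or $\mathfrak s=\mathfrak{sl}_r$ and $V=\bigwedge^j\C^r$ with $2\leq j<r/2$, and the smaller eigenspace is $v\wedge\bigwedge^{j-1}\C^r$ for some vector $v$. Any two subspaces of the latter form have nonzero intersection, whereas $W_\alpha\cap W_\beta=0$. Therefore $\mathfrak s=\mathfrak{sl}(V)$.
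\end{proof}

\end{document}
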